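\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{High order, energy stable threshold dynamics for mean curvature flow
with and without a volume constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct energy stable threshold dynamics schemes of every order of accuracy,
in every space dimension, for two phase motion by mean curvature and for its volume
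preserving version. The schemes use only Gaussian convolutions and thresholding.
The one-step schemes dissipate, for every step size and every initial set, a nonlocal
energy that $\Gamma$-converges to the perimeter. The multistep schemes need one
thresholding per step and dissipate a modification of that energy. For both families
we prove high order convergence to smooth solutions, without a comparison principle.
Energy stable threshold dynamics was previously available only up to second order
consistency, and then only in the plane.
\end{abstract}

\section{Introduction}

This paper is about time discretizations of two gradient flows of the perimeter.
A set $\Sigma(t)$ in the torus $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, moves with outward
normal velocity
\begin{equation}\label{eq:flow}
V=\lambda(t)-H,
\end{equation}
where $H$ is the sum of the principal curvatures. In the \emph{free case} $\lambda=0$,
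and \eqref{eq:flow} is motion by mean curvature. In the \emph{constrained case}
$\lambda(t)$ is the average of $H$ over $\partial\Sigma(t)$, and volume is conserved.
We treat the two cases together.

A set is described by its \emph{phase function} $\chi$, equal to $1$ on the set and $-1$
off it; functions that agree almost everywhere are identified. In the free case every
phase function is \emph{admissible}. In the constrained case the set must have volume
$|\Sigma(0)|$. For $w\in L^2(\T^d)$, let $\Theta(w)$ be any admissible $\chi$ that
maximizes $\ip\chi w$. Thus $\Theta$ thresholds $w$, either at zero or at the level that
gives the prescribed volume. Let $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. Fix $h>0$ and let
$S$ be convolution with $G_h$, so that $S^r$ is convolution with $G_{rh}$.

The basic scheme, due to Merriman, Bence and Osher \cite{MBO} in the free case and to
Ruuth and Wetton \cite{RW} in the constrained case, is
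\begin{equation}\label{eq:mbo}
\chi_n=\Theta(S\chi_{n-1}).
\end{equation}
Esedo\=glu and Otto \cite{EO} recognized it as a minimizing movement scheme for the
approximate perimeter $\Per_h$, where
\[
\Per_s(\chi)=\frac14\sqrt{\frac\pi s}\,\big(1-\ip\chi{G_s*\chi}\big).
\]
With $\delta=\chi_n-\chi_{n-1}$ we have
\[
\ip{\chi_n}{S\chi_n}-\ip{\chi_{n-1}}{S\chi_{n-1}}
=2\ip\delta{S\chi_{n-1}}+\ip\delta{S\delta}\ge0,
\]
because $\chi_{n-1}$ competes in the definition of $\Theta$ and $S\ge0$. So $\Per_h$
decreases for every $h$, however irregular the sets are.

Scheme \eqref{eq:mbo} is only first order accurate. In the free case, it converges to
the viscosity solution \cite{Ev,BG}, and rates for smooth flows are given in \cite{Is,SY}.
In the constrained case there is no comparison principle; a conditional convergence
theorem is in \cite{LS}. Ruuth \cite{Ru} observed second order accuracy after Richardson
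extrapolation, without a stability result. Zaitzeff, Esedo\=glu and Garikipati \cite{ZEGtd}
gave two second order schemes for the free case. One is not known to be stable. The other
is unconditionally energy stable, but is second order only for $d=2$. Esedo\=glu and Guo
\cite{EG} found a positive kernel that makes \eqref{eq:mbo} second order consistent for
$d=2$, and showed that no linear combination of Gaussians does so for $d\ge3$. The following
problem is left open in \cite[Section 5.4]{ZEGtd}: find a thresholding scheme that is second
order in three and more dimensions and unconditionally dissipates an energy whose kernel has
positive Fourier transform and which $\Gamma$-converges to a multiple of the perimeter.
High order energy stable methods do exist for parametrized surfaces \cite{ZAF,MR}, but
these give up the implicit representation that lets threshold dynamics pass through
changes of topology.

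We solve this problem at every order, in both the free and the constrained case. For
every $p\ge2$ we construct a one-step scheme with local error of order $p+1$ in every
dimension, which unconditionally dissipates an energy of the required kind
(Theorems \ref{thm:stab} and \ref{thm:local}). It is built from an explicit multistep
scheme of order $p$, whose simplest instance is
\begin{equation}\label{eq:two}
\chi_n=\Theta\big(S\chi_{n-1}-\tfrac18S^4\chi_{n-4}\big).
\end{equation}
We also prove global error estimates of every order for both families
(Theorems \ref{thm:multi} and \ref{thm:one}). We know of no earlier proof of a rate better
than first order for threshold dynamics, a question raised in \cite{EG} for the scheme of
that paper.

The stability mechanism comes from the semi-implicit schemes of Zaitzeff, Esedo\=glu and
Garikipati \cite{ZEGsi}; see also \cite{ZEGve}. There each stage minimizes a partly
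linearized energy plus movement limiters, of either sign, centered at earlier stages.
Each stage is compared with its predecessor, and the resulting squares are shown to add up
with the right sign. The schemes of \cite{ZEGsi} cannot be used here as they stand. For a
stage to be a thresholding, the limiters must cancel the quadratic part of the energy
exactly, and that energy itself depends on $h$. We therefore measure different limiters
with different Gaussians, keeping their sum fixed, which avoids the single kernel
obstructions in \cite{ZEGtd,EG}. The limiters that raise the order are placed far in the
past, where very small weights suffice.

Several other ingredients have precedents. Combinations of Gaussians are used to cancel
error terms in \cite{GH,EG}. The two kernel scheme of \cite[Section 4]{ZEGtd} already
matches the width of a Gaussian to the age of the set it acts on. Long stencils
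\cite{Le} and modified energies \cite{ES} are familiar tools for linear multistep methods,
and Section \ref{sec:one} is in the spirit of deferred correction.

Here is the plan of the paper.
\begin{itemize}
\item Section \ref{sec:stab} defines the schemes and gives a condition for energy stability.
\item Section \ref{sec:ex} gives the consistency equations and stable multistep solutions
of every order.
\item Section \ref{sec:one} constructs the one-step schemes and bounds their local error.
\item Section \ref{sec:conv} proves the global error estimates.
\item Appendix \ref{sec:app} contains the estimates on Gaussian convolutions near a smooth
surface.
\end{itemize}

\section{Stability of the New Schemes}\label{sec:stab}

Fix perfect squares $1=r_0<r_1<\dots<r_{p-1}=r$ and real weights $c_0=1,c_1,\dots,c_{p-1}$.
Put
\[
K=\sum_{j\ge0}c_jS^{r_j},\qquad \omega=\sum_{j\ge0}c_j\sqrt{r_j},\qquad
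\theta=\sum_{j\ge1}|c_j|(2r_j-1).
\]
We always assume $\theta<1$, so that $\omega\ge1-\theta>0$. The energy is
\begin{equation}\label{eq:energy}
E_h(\chi)=\frac1\omega\sum_jc_j\sqrt{r_j}\,\Per_{r_jh}(\chi)
=B_h\Big(\sum_jc_j-\ip\chi{K\chi}\Big),\qquad B_h=\frac1{4\omega}\sqrt{\frac\pi h}.
\end{equation}

\begin{algorithm}[Multistep scheme, step size $h$]\label{alg:multi}
Given admissible $\chi_0,\dots,\chi_{r-1}$, set for $n\ge r$
\[
\chi_n=\Theta\Big(\sum_jc_jS^{r_j}\chi_{n-r_j}\Big).
\]
\end{algorithm}

\begin{algorithm}[One-step scheme with $M$ stages, step size $k=Mh$]\label{alg:one}
Fix real numbers $b_{m,i}$, $1\le i<m\le M$. Given an admissible $\chi_n$:
\begin{enumerate}
\item Put $U_m=\chi_n$ for all $m\le0$.
\item For $m=1,\dots,M$, put $U_m=\Theta(w_m)$, where
\begin{equation}\label{eq:stage}
w_m=\sum_jc_jS^{r_j}U_{m-r_j}+\sum_{i=1}^{m-1}b_{m,i}\,S(U_i-U_{i-1}).
\end{equation}
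\item Put $\chi_{n+1}=U_M$.
\end{enumerate}
\end{algorithm}

Write $\|v\|^2=\ip v{Sv}$. Expanding the squares shows that $U_m$ minimizes
\[
\frac{E_h(\chi)}{B_h}+\sum_jc_j\ip{\chi-U_{m-r_j}}{S^{r_j}(\chi-U_{m-r_j})}
+\sum_ib_{m,i}\big(\|\chi-U_i\|^2-\|\chi-U_{i-1}\|^2\big)
\]
over admissible $\chi$. This is the variational form of \cite{ZEGsi}, with several inner
products in place of one.

The mechanism is easiest to see for \eqref{eq:two}. Here $K=S-\frac18S^4$. With
$\delta_n=\chi_n-\chi_{n-1}$, the function being thresholded is
$K\chi_{n-1}+\frac18S^4(\delta_{n-1}+\delta_{n-2}+\delta_{n-3})$, and its inner product with
$\delta_n$ is nonnegative. Since $0\le S^4\le S$,
\begin{align*}
\ip{\chi_n}{K\chi_n}-\ip{\chi_{n-1}}{K\chi_{n-1}}
&\ge\ip{\delta_n}{K\delta_n}-\frac14\sum_{i=1}^3\ip{\delta_n}{S^4\delta_{n-i}}\\
&\ge\frac12\|\delta_n\|^2-\frac18\sum_{i=1}^3\|\delta_{n-i}\|^2 .
\end{align*}
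Each increment enters once with weight $\frac12$ and three times with weight $-\frac18$,
so the sum over $n$ has the right sign, up to the starting values.

For the general statement, associate with a sequence of increments $\delta_n$ the quantity
\[
D_n=\sum_{j\ge1}|c_j|\sum_{i=0}^{r_j-2}(r_j-1-i)\|\delta_{n-i}\|^2\ge0,
\]
and put $\beta=(\sum_{m,i}b_{m,i}^2)^{1/2}$.

\begin{theorem}\label{thm:stab}
Let $\theta<1$. The following hold for all $d$, all $h>0$ and all admissible data.
\begin{enumerate}
\item[(a)] Algorithm \ref{alg:one} satisfies
\[
E_h(\chi_{n+1})+B_h(1-\theta-2\beta)\sum_{m=1}^M\|U_m-U_{m-1}\|^2\le E_h(\chi_n).
\]
In particular $E_h(\chi_{n+1})\le E_h(\chi_n)$ if $\theta+2\beta\le1$.
\item[(b)] Algorithm \ref{alg:multi} satisfies, for $n\ge r$,
\[
E_h(\chi_n)+B_hD_n+B_h(1-\theta)\|\delta_n\|^2\le E_h(\chi_{n-1})+B_hD_{n-1}.
\]
\item[(c)] The kernel of $K$ has positive Fourier transform,
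$(1-\theta)\Per_h\le\omega E_h\le(1+\theta)\Per_h$, and $E_h$ $\Gamma$-converges in $L^1$ to
the perimeter as $h\to0$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. The first is stated abstractly because it will be used
again in the error analysis.

\begin{lemma}\label{lem:squares}
Let $S_0,\dots,S_{p-1}$ be bounded symmetric operators on a real Hilbert space with
$0\le S_j\le S_0$. Put $K=\sum_jc_jS_j$ and $\|v\|^2=\ip v{S_0v}$. For any sequence $x_m$, let
$\delta_m=x_m-x_{m-1}$ and
$w_m=\sum_jc_jS_jx_{m-r_j}+\sum_ib_{m,i}S_0\delta_i$. Then
\begin{multline}\label{eq:sq1}
\ip{x_m}{Kx_m}-\ip{x_{m-1}}{Kx_{m-1}}-2\ip{\delta_m}{w_m}\\
\ge(1-\theta)\|\delta_m\|^2+D_m-D_{m-1}-2\sum_i|b_{m,i}|\,\|\delta_m\|\,\|\delta_i\|.
\end{multline}
If $x_m=x_0$ for $m\le0$, then
\begin{equation}\label{eq:sq2}
\ip{x_M}{Kx_M}-\ip{x_0}{Kx_0}\ge2\sum_{m=1}^M\ip{\delta_m}{w_m}
+(1-\theta-2\beta)\sum_{m=1}^M\|\delta_m\|^2 .
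\end{equation}
\end{lemma}

\begin{proof}
Since $x_{m-r_j}=x_{m-1}-\sum_{i=1}^{r_j-1}\delta_{m-i}$, the left side of \eqref{eq:sq1} equals
\[
\ip{\delta_m}{K\delta_m}+2\sum_{j\ge1}c_j\sum_{i=1}^{r_j-1}\ip{\delta_m}{S_j\delta_{m-i}}
-2\sum_ib_{m,i}\ip{\delta_m}{S_0\delta_i}.
\]
We have $|\ip u{S_jv}|\le\|u\|\,\|v\|\le\frac12(\|u\|^2+\|v\|^2)$. So the first two terms are
at least
\[
\Big(1-\sum_{j\ge1}|c_j|r_j\Big)\|\delta_m\|^2-\sum_{j\ge1}|c_j|\sum_{i=1}^{r_j-1}\|\delta_{m-i}\|^2
=(1-\theta)\|\delta_m\|^2+D_m-D_{m-1}.
\]
This proves \eqref{eq:sq1}. To get \eqref{eq:sq2}, sum over $m$, use $D_0=0\le D_M$, and note
that $\sum_{m,i}|b_{m,i}|\|\delta_m\|\|\delta_i\|\le\beta\sum_m\|\delta_m\|^2$ by the
Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[\cite{EO}]\label{lem:per}
For every integer $N\ge1$, $0\le\Per_{N^2s}\le\Per_s$. As $s\to0$,
$\Per_s(\chi)\to\Per(\chi)$ for every set of finite perimeter, and
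$\liminf\Per_s(\chi_s)\ge\Per(\chi)$ whenever the phase functions $\chi_s$ converge to $\chi$
in $L^1$.
\end{lemma}

\begin{proof}
We have $\Per_s(\chi)=\frac14\sqrt{\pi/s}\int G_s(z)\|\chi(\cdot+z)-\chi\|_{L^1}\,dz$. The first
assertion follows by rescaling $z$ and using
$\|\chi(\cdot+Nz)-\chi\|_{L^1}\le N\|\chi(\cdot+z)-\chi\|_{L^1}$. The two limits are the two phase
case of the $\Gamma$-convergence result in the appendix of \cite{EO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Apply Lemma \ref{lem:squares} in $L^2(\T^d)$ with $S_j=S^{r_j}$. The previous stage or step is
admissible, so $\ip{\delta_m}{w_m}\ge0$. Then (a) follows from \eqref{eq:sq2}, and (b) from
\eqref{eq:sq1} with $b=0$.

The Fourier transform of the kernel of $K$ is at least $(1-\sum_{j\ge1}|c_j|)\widehat G_h>0$.
The two-sided bound in (c) follows from $0\le\Per_{r_jh}\le\Per_h$. The same inequality gives
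\[
\omega E_h\ge\Big(1-\sum_{c_j<0}|c_j|\sqrt{r_j}\Big)\Per_h+\sum_{j\ge1,\ c_j>0}c_j\sqrt{r_j}\,\Per_{r_jh}.
\]
The coefficients on the right are positive and add up to $\omega$, so Lemma \ref{lem:per}
yields the $\Gamma$-liminf inequality. Constant sequences are recovery sequences, by
\eqref{eq:energy} and the same lemma.
\end{proof}

\section{Consistency and Examples of the New Schemes}\label{sec:ex}

From now on $\Sigma(t)$, $0\le t\le T'$, is a smooth solution of \eqref{eq:flow} with embedded
boundary, and $T<T'$. Constants may depend on this solution and on the coefficients of the
scheme, but not on $h$. Let $\Gamma=\partial\Sigma(0)$, and parametrize $\partial\Sigma(t)$ by
$X(t,\cdot):\Gamma\to\T^d$ with $\partial_tX=V\nu$, where $\nu$ is the outer unit normal.
Let $g(t)$ be the induced metric on $\Gamma$.

For a small Borel function $e$ on $\Gamma$, let $\chi[t,e]$ be the phase function that equals
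$\sign(e(\xi)-y)$ at $X(t,\xi)+y\nu(t,\xi)$ in a fixed tubular neighborhood of
$\partial\Sigma(t)$, and agrees with that of $\Sigma(t)$ elsewhere. We call $e$ its
\emph{height} at time $t$, and call $e$ admissible if $\chi[t,e]$ is. The exact solution is
$\chi[t,0]$.

\subsection{Consistency Equations}

\begin{claim}\label{cl:exp}
As $s\to0$, uniformly in $t\in[0,T']$, $\xi\in\Gamma$ and bounded $\alpha\ge0$ with $\alpha s\le t$,
\[
\big(G_s*\chi[t-\alpha s,0]\big)(X(t,\xi))=\sum_{l=0}^{p-1}s^{l+1/2}Q_l(t,\xi;\alpha)+O(s^{p+1/2}).
\]
Here $Q_l$ is a polynomial in $\alpha$ of degree at most $2l+1$, and
$Q_0(t,\xi;1)=-\lambda(t)/\sqrt\pi$.
\end{claim}

The proof is in Appendix \ref{sec:app}. Every term of Algorithm \ref{alg:multi} corresponds to
$\alpha=1$. So all the geometric quantities in $Q_l$ are removed at once by a single equation,
whatever the dimension. The consistency equations for order $p$ are
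\begin{equation}\label{eq:cons}
\sum_jc_jr_j^{\,l+1/2}=0,\qquad l=1,\dots,p-1 .
\end{equation}
They imply
\begin{equation}\label{eq:res}
\sqrt{\pi h}\,\sum_jc_j\big(S^{r_j}\chi[t-r_jh,0]\big)(X(t,\xi))=-h\omega\lambda(t)+O(h^{p+1}).
\end{equation}
The first term on the right vanishes in the free case. In the constrained case it only
shifts the thresholding level.

\begin{claim}\label{cl:coef}
Let $p\ge2$, let $L\ge2$ be an integer, and for $1\le j\le p-1$ put
\[
r_j=(jL)^2,\qquad c_j=-r_j^{-3/2}\prod_{1\le i\le p-1,\ i\ne j}\frac{r_i-1}{r_i-r_j}.
\]
Then \eqref{eq:cons} holds, and $\theta<1$ if $L>4(1+\log p)$.
\end{claim}

\begin{proof}
The product is the value at $1$ of the $j$th Lagrange basis polynomial for the nodes
$r_1,\dots,r_{p-1}$. Hence $\sum_{j\ge0}c_jr_j^{3/2}q(r_j)=0$ for every polynomial $q$ of degree
at most $p-2$, which is \eqref{eq:cons}. The absolute value of the product is at most
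\[
\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2\,((p-1)!)^2}{(p-1-j)!\,(p-1+j)!}\le2 .
\]
So $\theta\le\sum_{j=1}^{p-1}4/(jL)\le4(1+\log p)/L$.
\end{proof}

Smaller values of $L$ can be enough. For $p=2$ and $L=2$ we get \eqref{eq:two}, with
$\theta=7/8$. For $p=3$ and $L=3$ we get
\begin{equation}\label{eq:three}
\chi_n=\Theta\Big(S\chi_{n-1}-\frac{35}{729}S^9\chi_{n-9}+\frac1{729}S^{36}\chi_{n-36}\Big),
\qquad\theta=\frac{74}{81}.
\end{equation}
In general $r=O(p^2\log^2p)$ past steps suffice. If their Fourier transforms are stored, a step
takes one forward transform, one inverse transform and one thresholding, as in \eqref{eq:mbo}.

\subsection{The Effect of One Thresholding}

To turn \eqref{eq:res} into an error estimate we need to know how a thresholding responds
to errors in its inputs. Put
\begin{equation}\label{eq:mu}
a_j=\frac{c_j}{\sqrt{r_j}},\qquad\mu=\sum_ja_j,\qquad\text{so that}\quad
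\mu-\sum_{j\ge1}|a_j|(r_j-1)\ge1-\sum_{j\ge1}|a_j|r_j\ge1-\theta>0 .
\end{equation}
Fix a reference time $t_0\in[0,T]$. Integrals and $L^2$ norms on $\Gamma$ refer to $g(t_0)$.
Let $P=\exp(h\Delta_{g(t_0)})$, let $\rho(\xi,\xi')$ be the distance in $\T^d$ between
$X(t_0,\xi)$ and $X(t_0,\xi')$, and define
\[
\G v(\xi)=\int_\Gamma\kappa_h(\xi,\xi')v(\xi')\,d\xi',\qquad
\kappa_h=1+h^{-(d-1)/2}(1+\rho^2/h)^{-d}.
\]
The kernel is symmetric, $\int\kappa_h\,d\xi'\le C$ and $\int\kappa_h^2\,d\xi'\le Ch^{-(d-1)/2}$.
Hence $\G$ is bounded on $L^1$, $L^2$ and $L^\infty$ uniformly in $h$, and
\begin{equation}\label{eq:inv}
\|\G v\|_\infty\le Ch^{-(d-1)/4}\|v\|_{L^2}.
\end{equation}
Also $|P^sv|\le C\G|v|$ for each fixed integer $s\ge1$, by \eqref{eq:heat} below.

\begin{lemma}\label{lem:stage}
Fix $A>0$ and finitely many real numbers $\gamma_i$ and positive integers $s_i$ with
$\sum_i\gamma_iS^{s_i}=K$ as polynomials in $S$. There are $A'$ and $C$ such that the following
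holds for small $h$. Let $t,t_i\ge0$ be within $Ah$ of $t_0$, let $e_i$ be admissible heights at
the times $t_i$ with $|e_i|\le Ah$, and put $w=\sum_i\gamma_iS^{s_i}\chi[t_i,e_i]$.
\begin{enumerate}
\item[(a)] $\Theta(w)$ is unique and equals $\chi[t,e]$, where $e$ is continuous and $|e|\le A'h$.
\item[(b)] Form $\tilde w$ in the same way from other such heights $\tilde e_i$. Let $\tilde e$ be
any admissible height at time $t$ with $|\tilde e|\le A'h$, and define its residual by
\[
\eta=\sqrt{\pi h}\,\tilde w\big(X(t,\cdot)+\tilde e\,\nu(t,\cdot)\big)-\tilde\ell,
\]
where $\tilde\ell=0$ in the free case and $\tilde\ell$ is any constant in the constrained case.
Then, pointwise on $\Gamma$,
\[
\Big|\mu(e-\tilde e)-\sum_i\frac{\gamma_i}{\sqrt{s_i}}P^{s_i}(e_i-\tilde e_i)\Big|
\le Ch\sum_i\G|e_i-\tilde e_i|+C\|\eta\|_\infty .
\]
\item[(c)] Suppose that $t-t_0$ and the $t_i-t_0$ are fixed nonnegative multiples of $h$, and that
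each $e_i/h$ is a smooth function of $(t_0,\xi,\sqrt h)$ up to $h=0$. Then so is $e/h$.
\end{enumerate}
\end{lemma}

This too is proved in Appendix \ref{sec:app}. It applies to every stage \eqref{eq:stage},
because the terms with $b_{m,i}$ add nothing to the total kernel.

\section{One-Step Schemes of Every Order}\label{sec:one}

Fix $p\ge2$ and coefficients with \eqref{eq:cons} and $\theta<1$. With $b=0$, Algorithm
\ref{alg:one} restarts the multistep scheme from a constant history, which in general causes an
error of size $h$. We use the $b_{m,i}$ to remove this error one power of $h$ at a time.

\begin{theorem}\label{thm:local}
There are $M$ and $b_{m,i}$, independent of $d$ and of the flow, with $\beta\le(1-\theta)/4$ and
the following property. For $t_0\in[0,T]$ and small $k$, one step of Algorithm \ref{alg:one} takes
$\chi[t_0,0]$ to $\chi[t_0+k,e]$ with $\|e\|_\infty\le Ck^{p+1}$.
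\end{theorem}

By Theorem \ref{thm:stab}(a), this scheme dissipates $E_h$ unconditionally. To leading order, the
errors of the stages are governed by the difference operator
\[
(\A x)_m=\sum_ja_j(x_m-x_{m-r_j}).
\]
The next lemma shows that they can be driven exactly to zero by an arbitrarily small correction,
provided it is spread over enough stages.

\begin{lemma}\label{lem:block}
Let $n\ge r$ and $\beta_0>0$. Put $n_1=n+2p$ and $I=\{0\}\cup\{n-r+1,\dots,n_1\}$. There are
$n'>n_1+r$ and numbers $f_{m,i}$, for $n_1<m\le n'$ and $i\in I$, such that:
\begin{enumerate}
\item[(i)] $\sum_if_{m,i}\,q(i)=0$ for every polynomial $q$ of degree at most $2p-1$.
\item[(ii)] The numbers $b_{m,i}=\sum_{i'\ge i}f_{m,i'}$, $1\le i\le n_1$, satisfy
$\sum_{m,i}b_{m,i}^2\le\beta_0^2$.
\item[(iii)] If $x_0=0$ and
\begin{equation}\label{eq:block}
(\A x)_m=0\quad(n<m\le n_1),\qquad(\A x)_m=\sum_{i\in I}f_{m,i}x_i\quad(n_1<m\le n'),
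\end{equation}
then $x_m=0$ for $n'-r<m\le n'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of sequences $(v_m)_{m>n-r}$ with $(\A v)_m=0$ for all $m>n$. Since
$\mu\ne0$, such a sequence is determined by its first $r$ terms. Its increments satisfy
\[
\mu\,\delta_m=-\sum_{j\ge1}a_j\sum_{i=1}^{r_j-1}\delta_{m-i},
\]
and so decay geometrically by \eqref{eq:mu}. Thus every $v\in\mathcal V$ is bounded.

Embed $\mathcal V$ in $\R^I$ by restriction, with the value $0$ at the index $0$. We show that the
image contains no nonzero polynomial $q$ of degree at most $2p-1$. For such a $q$, the polynomial
$\A q$ would vanish at the $2p$ points $n+1,\dots,n_1$, hence identically. But $\A$ maps $m^l$,
$l\ge1$, to a polynomial with leading term $l\omega m^{l-1}$, because $\sum_ja_jr_j=\omega$.
So $q$ is constant, and $q(0)=0$ gives $q=0$. Consequently there is a linear map
$\Pi:\R^I\to\mathcal V$ that inverts the embedding and annihilates these polynomials.

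Let $N\ge1$ and $n'=n_1+N+r$. Let $\zeta_m$ equal $1$ for $m\le n_1$ and $0$ for $m\ge n_1+N$, and
be linear in between. Define $f_{m,i}$ by requiring, for all $y\in\R^I$,
\[
\sum_{i\in I}f_{m,i}y_i=\big(\A(\zeta\,\Pi y)\big)_m
=\sum_ja_j(\zeta_m-\zeta_{m-r_j})(\Pi y)_{m-r_j}.
\]
The second equality uses $\A\Pi y=0$. Property (i) holds by the choice of $\Pi$. Since $\Pi$ does
not depend on $N$ and its values are bounded sequences, $|f_{m,i}|\le C/N$ with $C$ independent of
$N$. Hence $\sum b_{m,i}^2\le C(N+r)/N^2$, and (ii) holds for large $N$.

Finally, let $x$ be as in (iii). For $n-r<m\le n_1$ it agrees with some $v\in\mathcal V$, and
$\Pi(x|_I)=v$. Then $\zeta v$ and $x$ obey the same recursion for $n_1<m\le n'$ and have the same
preceding values. So $x_m=\zeta_mv_m$, which vanishes for $m\ge n_1+N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $\beta_0=(1-\theta)/(4\sqrt p)$ and $n^{(1)}=r$. For $q=1,\dots,p$, apply Lemma \ref{lem:block}
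with $n=n^{(q)}$ and let $n^{(q+1)}=n'$. Take $M=n^{(p+1)}$. Use the $b_{m,i}$ supplied by these
$p$ blocks, and set all other $b_{m,i}$ and $f_{m,i}$ to zero. Then $\beta\le(1-\theta)/4$. Since
$\sum_if_{m,i}=0$, the last sum in \eqref{eq:stage} equals $\sum_if_{m,i}SU_i$; we use this form.

Start from $\chi[t_0,0]$. By Lemma \ref{lem:stage}(a) and (c), $U_m=\chi[t_0+mh,e_m]$, where $e_0=0$
and $e_m/h$ is smooth in $(t_0,\xi,\sqrt h)$. For $m>r$, compare stage $m$ with the exact solution,
that is, take $\tilde e=\tilde e_i=0$ in Lemma \ref{lem:stage}(b). The main terms of the stage are
covered by \eqref{eq:res}. By Claim \ref{cl:exp} with $s=h$ and $\alpha=m-i$, the correction
contributes
\[
\sqrt\pi\sum_{l=0}^{p-1}h^{l+1}\sum_if_{m,i}\,Q_l(t_0+mh,\xi;m-i)+O(h^{p+1})
\]
to the residual. The inner sums vanish by Lemma \ref{lem:block}(i). So $\eta=O(h^{p+1})$, and
\begin{equation}\label{eq:loc}
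\mu e_m=\sum_ja_jP^{r_j}e_{m-r_j}+\sum_if_{m,i}Pe_i+O\big(h\max_i\|e_i\|_\infty+h^{p+1}\big).
\end{equation}
The maximum is over only those stages that appear in the two sums.

We prove by induction on $q=1,\dots,p+1$ that
\begin{equation}\label{eq:ind}
\|e_m\|_\infty=O(h^q)\qquad\text{for }n^{(q)}-r<m\le n^{(q)} .
\end{equation}
This is known for $q=1$. Assume it for some $q\le p$. The stages $n^{(q)}<m\le n^{(q+1)}$ use only
$U_0$ and stages with index above $n^{(q)}-r$. So \eqref{eq:loc} gives $e_m=O(h^q)$ for all of them.
As $e_m$ is smooth in $(t_0,\xi,\sqrt h)$, its Taylor coefficients in $\sqrt h$ of order below $2q$
vanish. Hence $\|e_m\|_{C^2}=O(h^q)$ as well, and $P^se_m=e_m+O(h^{q+1})$ for each fixed $s$.

By \eqref{eq:loc}, for each $\xi$ the sequence $e_m(\xi)$ now satisfies the equations
\eqref{eq:block} of the $q$th block up to errors $O(h^{q+1})$. These equations form a fixed, finite,
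triangular linear system. So $e_m(\xi)$ differs by $O(h^{q+1})$ from the exact solution with the
same initial values, and Lemma \ref{lem:block}(iii) gives \eqref{eq:ind} for $q+1$. The case
$q=p+1$, $m=M$ is the assertion of the theorem.
\end{proof}

\section{Convergence}\label{sec:conv}

We now bound the global error. A continuous height $e$ places the computed interface within
Hausdorff distance $\|e\|_\infty$ of the exact one, and the symmetric difference of the two sets has
volume at most $C\|e\|_{L^2}$.

\subsection{Multistep Schemes}

\begin{theorem}\label{thm:multi}
Let $p\ge2$ and $d\ge2$, and assume \eqref{eq:cons} and $\theta<1$. Suppose the starting values of
Algorithm \ref{alg:multi} are $\chi_i=\chi[ih,e_i]$ with $\|e_i\|_\infty\le C_0h^p$, $0\le i<r$.
Then for small $h$ and $r\le n\le T/h$, we have $\chi_n=\chi[nh,e_n]$ with $e_n$ continuous and
\[
\|e_n\|_\infty\le Ch^p .
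\]
\end{theorem}

\begin{proof}
Write $P_n=\exp(h\Delta_{g(nh)})$ and $\varepsilon_n=\max_{i\le n}\|e_i\|_\infty$. The $P_n$ are
contractions on $L^\infty$, and by Lemma \ref{lem:lin}(iii) consecutive ones differ by $O(h)$ in
operator norm. As long as $\varepsilon_{n-1}\le h$, Lemma \ref{lem:stage} with $t_0=nh$ and
\eqref{eq:res} show that $e_n$ exists, is continuous, and satisfies
\[
\sum_ja_j\big(e_n-P_n^{r_j}e_{n-r_j}\big)=O(h\varepsilon_{n-1}+h^{p+1}).
\]
Put $u_n=e_n-P_ne_{n-1}$. Telescoping gives
\[
e_n-P_n^{r_j}e_{n-r_j}=\sum_{i=0}^{r_j-1}P_n^i(e_{n-i}-P_ne_{n-i-1})
=\sum_{i=0}^{r_j-1}P_n^iu_{n-i}+O(h\varepsilon_{n-1}).
\]
Therefore
\[
\mu\|u_n\|_\infty\le\sum_{j\ge1}|a_j|\sum_{i=1}^{r_j-1}\|u_{n-i}\|_\infty+C(h\varepsilon_{n-1}+h^{p+1}).
\]
Sum over $r\le n\le N$. By \eqref{eq:mu}, the terms $u_n$ with $n\ge r$ on the right can be absorbed
on the left, and the others are $O(\varepsilon_{r-1})$. Since
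$\|e_n\|_\infty\le\|e_{n-1}\|_\infty+\|u_n\|_\infty$, we get
\[
\varepsilon_N\le\varepsilon_{r-1}+\sum_{n=r}^N\|u_n\|_\infty
\le C\Big(\varepsilon_{r-1}+Nh^{p+1}+h\sum_{n<N}\varepsilon_n\Big).
\]
The discrete Gronwall inequality gives
\begin{equation}\label{eq:gron}
\varepsilon_N\le C(\varepsilon_{r-1}+Nh^{p+1}),\qquad Nh\le T.
\end{equation}
Since $p\ge2$, this is at most $h$ for small $h$, so the argument continues up to time $T$.
\end{proof}

\begin{remark}
The starting values can be computed with \eqref{eq:mbo}. Indeed, the proof of \eqref{eq:gron}
applies with $p=r=1$ on a short fixed time interval. With step size $h'=h/\lceil h^{2-p}\rceil$, it
gives heights $O(hh')=O(h^p)$ up to time $rh$. In particular, scheme \eqref{eq:two} can be started
with three ordinary steps of \eqref{eq:mbo}.
\end{remark}

\subsection{One-Step Schemes}

\begin{theorem}\label{thm:one}
Let $p\ge2$ and $p>(d+3)/4$. Start the scheme of Theorem \ref{thm:local} from $\chi[0,0]$. Then for
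small $k$ and $nk\le T$, we have $\chi_n=\chi[nk,e^n]$ with $e^n$ continuous and
\[
\|e^n\|_{L^2}\le Ck^p,\qquad\|e^n\|_\infty\le Ck^{p-(d-1)/4}.
\]
\end{theorem}

For $d\le4$ this covers every $p\ge2$. In any dimension, taking $p$ large gives an unconditionally
dissipative scheme of any prescribed order in Hausdorff distance.

The proof uses Lemma \ref{lem:squares} a second time. Define polynomials $R_m(z)$ by $R_m=1$ for
$m\le0$ and
\[
\mu R_m=\sum_ja_jz^{r_j}R_{m-r_j}+z\sum_ib_{m,i}(R_i-R_{i-1}),\qquad1\le m\le M.
\]

\begin{lemma}\label{lem:R}
If $\theta+2\beta\le1$, then $|R_M(z)|\le1$ for $0\le z\le1$.
\end{lemma}

\begin{proof}
By continuity we may take $z<1$. Apply Lemma \ref{lem:squares} in the Hilbert space $\R$, with
$S_j=z^{r_j}/\sqrt{r_j}$ and $x_m=R_m(z)$. Then $w_m=\mu x_m$ and $K=\sum_ja_jz^{r_j}$. Since
$2\delta_mx_m\ge x_m^2-x_{m-1}^2$, inequality \eqref{eq:sq2} gives $K(x_M^2-1)\ge\mu(x_M^2-1)$.
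On the other hand, by \eqref{eq:mu},
\[
\mu-K=\sum_ja_j(1-z^{r_j})\ge(1-z)\Big(1-\sum_{j\ge1}|a_j|r_j\Big)>0 .
\]
Hence $x_M^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose $\|e^n\|_\infty\le h$, and let $t_0=nk$. By Lemma \ref{lem:stage}(a), the stages started
from $\chi[t_0,e^n]$ and those started from $\chi[t_0,0]$ all have heights $O(h)$. Let $v_m$ be the
difference of the two heights at stage $m$, so that $v_m=e^n$ for $m\le0$. Lemma \ref{lem:stage}(b),
with $\eta=0$, gives
\[
\Big|\mu v_m-\sum_ja_jP^{r_j}v_{m-r_j}-\sum_ib_{m,i}P(v_i-v_{i-1})\Big|\le Ch\sum_{i=0}^{m-1}\G|v_i| .
\]
By induction on $m$, $\|v_m\|_{L^2}\le C\|e^n\|_{L^2}$ and
$\|v_m-R_m(P)e^n\|_{L^2}\le Ch\|e^n\|_{L^2}$. Moreover $|v_M|\le C\sum_{i<M}\G|v_i|$, so that
$\|v_M\|_\infty\le Ch^{-(d-1)/4}\|e^n\|_{L^2}$ by \eqref{eq:inv}.

The operator $P$ is self-adjoint on $L^2(g(t_0))$ with spectrum in $[0,1]$, so $R_M(P)$ is a
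contraction by Lemma \ref{lem:R}. The norms of $L^2(g(t_0))$ and $L^2(g(t_0+k))$ differ by a factor
$1+O(k)$. Finally, $e^{n+1}=v_M+O(k^{p+1})$ by Theorem \ref{thm:local}. Altogether,
\begin{align*}
\|e^{n+1}\|_{L^2(g(t_0+k))}&\le(1+Ck)\|e^n\|_{L^2(g(t_0))}+Ck^{p+1},\\
\|e^{n+1}\|_\infty&\le Ck^{-(d-1)/4}\|e^n\|_{L^2(g(t_0))}+Ck^{p+1}.
\end{align*}
The first inequality and $e^0=0$ give the $L^2$ bound, and the second then gives the $L^\infty$ bound.
Because $p-(d-1)/4>1$, the latter is at most $h=k/M$ for small $k$. This closes the induction on $n$.
\end{proof}

\section{Conclusion}

Unconditional energy stability places no limit on the order of threshold dynamics, in any dimension,
with or without a volume constraint. The schemes above have binary iterates, conserve volume exactly
in the constrained case, and converge at high order for as long as the flow is smooth.

Several things have not been done. Beyond the first singularity we prove energy stability but not
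convergence. The one-step construction uses a very large number of stages, which we have not tried to
minimize; for computation, \eqref{eq:two} and \eqref{eq:three} are the natural candidates. We have not
considered spatial discretization and report no numerical experiments. The loss of accuracy at
junctions in the multiphase problem is also untouched.

\appendix
\section{Gaussian Convolutions Near a Smooth Surface}\label{sec:app}

Let $\Phi(z)=\operatorname{erf}(z/2)$. It is odd and increasing, with $\Phi'(0)=\pi^{-1/2}$. We write
$G'_s$ for the Gaussian on $\R^{d-1}$, and regard functions on $\T^d$ as periodic functions on $\R^d$.

\subsection{Expansions}

\begin{lemma}\label{lem:smooth}
Let a smooth domain with phase function $\chi$, and a point $x$, depend smoothly on
$\sigma\in[0,\sigma_0]$ and on further parameters in a compact set. Suppose $x$ is within $O(\sigma^2)$
of the boundary. Then for fixed $s>0$, $\sigma^{-1}(G_{s\sigma^2}*\chi)(x)$ is smooth in $\sigma$ and the
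parameters, up to $\sigma=0$.
\end{lemma}

\begin{proof}
Locally in the parameters, choose Cartesian coordinates $(y',y_d)$ centered at $x$ in which the domain
is $\{y_d<\psi(\sigma,y')\}$ near the origin. Here $\psi$ is smooth and $\psi(\sigma,0)=O(\sigma^2)$.
Let $\zeta(y')$ be a cutoff with small support that equals $1$ near $0$.

The functions $\chi$ and $\zeta\sign(\psi-y_d)$ agree near the origin. The convolution of their
difference, and each of its derivatives in $\sigma$ and the parameters, is a sum of volume and surface
integrals of derivatives of $G_{s\sigma^2}$ away from the origin. So it is smooth and vanishes to infinite
order at $\sigma=0$. Up to this term, integrating in $y_d$ and substituting $y'=\sigma z$ turns
$(G_{s\sigma^2}*\chi)(x)$ into
\begin{equation}\label{eq:graph}
\int_{\R^{d-1}}\zeta(\sigma z)\,G_s'(z)\,\Phi\Big(\frac{\psi(\sigma,\sigma z)}{\sigma\sqrt s}\Big)\,dz .
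\end{equation}
As $\psi(0,0)=0$, the quotient $\psi(\sigma,\sigma z)/\sigma$ is smooth, and its derivatives grow at most
polynomially in $z$. Hence \eqref{eq:graph} is smooth. At $\sigma=0$ the quotient is
$z\cdot\nabla_{y'}\psi(0,0)$, which is odd in $z$, so \eqref{eq:graph} vanishes there.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:exp}]
Extend $X$ smoothly to small negative times. Apply the lemma to $G_{\sigma^2}$, the domain
$\Sigma(t-\alpha\sigma^2)$ and the point $X(t,\xi)$, with the $y_d$ axis along $\nu(t,\xi)$. Then
$\psi(\sigma,y')=\bar\psi(t-\alpha\sigma^2,y')$, where $\bar\psi$ describes the flow as a graph and vanishes
at $(t,0)$ together with its spatial gradient. The Taylor series of $\psi(\sigma,\sigma z)/\sigma$ consists
of multiples of
\[
\sigma^{2i+|\gamma|-1}\alpha^iz^\gamma,\qquad 2i+|\gamma|\ge2,
\]
where $\gamma$ is a multi-index. In each monomial the exponent of $\sigma$ is at least $\max(1,i)$, and
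each changes sign under $(\sigma,z)\mapsto(-\sigma,-z)$.

Since $\Phi$ is odd, the coefficient of $\sigma^n$ in $\Phi(\psi(\sigma,\sigma z)/\sigma)$ is a polynomial
in $(\alpha,z)$ of degree at most $n$ in $\alpha$, and is odd in $z$ when $n$ is even. So only odd powers
of $\sigma$ survive in the Taylor expansion of \eqref{eq:graph}. This gives the stated expansion with
$s=\sigma^2$. Using $\int z_iz_jG_1'=2\delta_{ij}$, the coefficient of $\sigma$ is
\[
Q_0=\pi^{-1/2}(\Delta\bar\psi-\alpha\,\partial_t\bar\psi)(t,0)=-\pi^{-1/2}(H+\alpha V).
\]
At $\alpha=1$ this is $-\lambda/\sqrt\pi$.
\end{proof}

\subsection{Linearization}

We use the short time expansion of the heat kernel $p_\tau$ of $(\Gamma,g(t_0))$; see
\cite[Chapter 2]{BGV}. In terms of the intrinsic distance $\bar\rho$, it gives
\[
p_\tau=(4\pi\tau)^{-(d-1)/2}e^{-\bar\rho^2/4\tau}\big(1+O(\bar\rho^2+\tau)\big)+O(\tau^\infty)
\]
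near the diagonal, and $p_\tau=O(\tau^\infty)$ away from it. These estimates are uniform over the compact
smooth family $g(t_0)$. Near the diagonal $\rho^2\le\bar\rho^2\le\rho^2+C\rho^4$. Hence, for each fixed
integer $s\ge1$,
\begin{equation}\label{eq:heat}
p_{sh}=(4\pi sh)^{-(d-1)/2}e^{-\rho^2/4sh}+O(h)\kappa_h .
\end{equation}

\begin{lemma}\label{lem:lin}
Fix $A>0$ and an integer $s\ge1$. Let $t,t'$ be within $Ah$ of $t_0$, let $|y|,|e|,|\tilde e|\le Ah$, and put
\[
F(y,e)=\sqrt{\pi sh}\,\big(S^s\chi[t',e]\big)\big(X(t,\xi)+y\nu(t,\xi)\big).
\]
Then, for small $h$:
\begin{enumerate}
\item[(i)] $F(y,e)-F(y,\tilde e)=P^s(e-\tilde e)(\xi)+O(h)\,\G|e-\tilde e|(\xi)$.
\item[(ii)] $\partial_yF(y,e)=-1+O(h)$.
\item[(iii)] Changing $t_0$ by $h$ changes $P$ by $O(h)$ in the operator norm of $L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points $\xi'$ with $\rho(\xi,\xi')$ above a small fixed constant, and distant periodic images, contribute
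exponentially small amounts to all the kernels below. These are absorbed in $O(h)\kappa_h$. For the
remaining $\xi'$ and $|z|\le Ah$, put
\[
Z=X(t,\xi)+y\nu(t,\xi)-X(t',\xi')-z\nu(t',\xi').
\]
Because $\partial_tX$ is normal, $Z$ is the chord $X(t_0,\xi)-X(t_0,\xi')$, plus $O(h)$ multiples of
$\nu(t_0,\xi)$ and $\nu(t_0,\xi')$, plus $O(h^2)$. The inner product of the chord with either normal is
$O(\rho^2)$. Therefore
\[
|Z|^2=\rho^2+O(h\rho^2+h^2),\qquad Z\cdot\nu(t,\xi)=O(\rho^2+h),\qquad
\nu(t,\xi)\cdot\nu(t',\xi')=1+O(\rho^2+h).
\]
The first estimate and \eqref{eq:heat} give
\begin{equation}\label{eq:ker}
\sqrt{4\pi sh}\,G_{sh}(Z)=(4\pi sh)^{-(d-1)/2}e^{-\rho^2/4sh}\big(1+O(\rho^2+h)\big)=p_{sh}+O(h)\kappa_h .
\end{equation}
In the tubular coordinates $(\xi',z)$ at time $t'$, the volume element is $(1+O(h))\,dz\,d\xi'$. The
difference $\chi[t',e]-\chi[t',\tilde e]$ is $\pm2$ between the two graphs and $0$ elsewhere. So
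\[
F(y,e)-F(y,\tilde e)=\int_\Gamma\int_{\tilde e(\xi')}^{e(\xi')}\big(p_{sh}+O(h)\kappa_h\big)\,dz\,d\xi',
\]
which is (i).

The distributional gradient of $\chi[t',0]$ is $-2\nu$ times surface measure. With \eqref{eq:ker} and the
estimate on the normals, this gives
$\partial_yF(y,0)=-\int(p_{sh}+O(h)\kappa_h)\,d\xi'=-1+O(h)$. Next,
\[
\partial_yG_{sh}(Z)=-\frac{Z\cdot\nu(t,\xi)}{2sh}\,G_{sh}(Z)=O(1+\rho^2/h)\,G_{sh}(Z).
\]
Differentiating under the integral over the region between the graphs of $0$ and $e$ therefore gives
$\partial_y\big(F(y,e)-F(y,0)\big)=O(\|e\|_\infty)=O(h)$. This proves (ii).

For (iii), apply (i) with $s=1$, $\tilde e=0$ and $e=hv$, $|v|\le1$, at both reference times. The left
side does not depend on the reference time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stage}]
(a) Let $y$ be the signed distance to $\partial\Sigma(t)$, positive outside. Uniformly on $\T^d$,
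\begin{equation}\label{eq:profile}
S^{s_i}\chi[t_i,e_i]=-\Phi\big(y/\sqrt{s_ih}\big)+O(\sqrt h).
\end{equation}
To see this, note first that $\chi[t_i,e_i]$ differs from $\chi[t,0]$ only in a layer of thickness $O(h)$,
which has Gaussian mass $O(\sqrt h)$. For $|y|$ above a small fixed constant, \eqref{eq:profile} is then
clear. Otherwise, replace $\Sigma(t)$ by its tangent half-space at the nearest point, for which
$-\Phi(y/\sqrt{s_ih})$ is the exact value. Near that point the two sets differ in a region of thickness
$O(|y'|^2)$, where $y'$ is the tangential variable, and this region also has Gaussian mass $O(\sqrt h)$.

Put $W=\sqrt{\pi h}\,w$. Since the total kernel is $K$, \eqref{eq:profile} gives
\[
\Big|W+\sqrt{\pi h}\sum_jc_j\Phi\big(y/\sqrt{r_jh}\big)\Big|\le C_1h .
\]
Because $\sum_{j\ge1}|c_j|\le\theta$, the sum has the sign of $y$ and modulus at least
$(1-\theta)|\Phi(y/\sqrt h)|$. So we can fix $A'$ such that, for small $h$, $W>2C_1h$ where $y\le-A'h$ and
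$W<-2C_1h$ where $y\ge A'h$. In the layer between, Lemma \ref{lem:lin}(ii) and
$\sum_i\gamma_i/\sqrt{s_i}=\mu$ give
\begin{equation}\label{eq:slope}
\partial_yW=-\mu+O(h)<0 .
\end{equation}
Hence for $|\ell|\le2C_1h$ the set $\{W>\ell\}$ has a continuous height $e^\ell$ with $|e^\ell|\le A'h$, and
$\{W=\ell\}$ is a null set. In the free case take $\ell=0$.

In the constrained case, recall that $|W|\le C_1h$ on $\partial\Sigma(t)$. So $e^\ell<0$ for $\ell=2C_1h$ and
$e^\ell>0$ for $\ell=-2C_1h$. The volume of $\{W>\ell\}$ is continuous and strictly decreasing in between,
so it equals $|\Sigma(t)|=|\Sigma(0)|$ for exactly one $\ell$. In both cases $\sign(W-\ell)$ is the unique
admissible maximizer of $\ip\chi{W-\ell}$, hence of $\ip\chi w$.

(b) Put $v=e-\tilde e$, $v_i=e_i-\tilde e_i$ and $\ell'=\ell-\tilde\ell$. Subtract the definition of $\eta$
from $W(X+e\nu)=\ell$. By \eqref{eq:slope} and Lemma \ref{lem:lin}(i),
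\begin{equation}\label{eq:diff}
(\mu+O(h))\,v=\sum_i\frac{\gamma_i}{\sqrt{s_i}}P^{s_i}v_i+O(h)\sum_i\G|v_i|+\eta-\ell' .
\end{equation}
In the free case $\ell'=0$. In the constrained case, admissibility of both $e$ and $\tilde e$ gives
$\int v\,(1+O(h))\,d\xi=0$, so $|\int v|\le Ch\|v\|_{L^1}$. The same holds for each $v_i$. Since $P$
preserves integrals, integrating \eqref{eq:diff} yields
\[
|\ell'|\le Ch\Big(\|v\|_{L^1}+\sum_i\|v_i\|_{L^1}\Big)+C\|\eta\|_\infty .
\]
By \eqref{eq:diff} again, $\|v\|_{L^1}\le C(\sum_i\|v_i\|_{L^1}+\|\eta\|_\infty+|\ell'|)$. As $\kappa_h\ge1$,
we have $\|v_i\|_{L^1}\le\G|v_i|$ pointwise. So for small $h$,
\[
|\ell'|\le Ch\sum_i\G|v_i|+C\|\eta\|_\infty .
\]
In either case, dividing \eqref{eq:diff} by $1+O(h)$ and using $|P^{s_i}v_i|\le C\G|v_i|$ gives (b).

(c) Let $\sigma=\sqrt h$. By Lemma \ref{lem:smooth}, $h^{-1}W(X(t,\xi)+hY\nu(t,\xi))$ is smooth in
$(t_0,\xi,Y,\sigma)$ up to $\sigma=0$, for bounded $Y$. By \eqref{eq:slope}, its $Y$ derivative is
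$-\mu+O(\sigma^2)$. The implicit function theorem shows that $e^\ell/h$ is smooth in
$(t_0,\xi,\sigma,\ell/h)$. This settles the free case. In the constrained case, the volume condition divided
by $h$ is a smooth equation of the form $\int e^\ell/h\,d\xi+O(\sigma^2)=0$. At $\sigma=0$ its derivative
with respect to $\ell/h$ is $-|\partial\Sigma(t_0)|/\mu\ne0$. So $\ell/h$ is smooth in $(t_0,\sigma)$, and
$e/h$ is smooth.
\end{proof}

\end{document}
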